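\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ob}{\overline{\cO}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
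\DeclareMathOperator{\charac}{char}

\title[Good reduction of Enriques surfaces]{Good reduction of Enriques surfaces in all residue characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When does an Enriques surface over a discrete valuation field of characteristic $0$ acquire good reduction after a finite extension?
Neither its cohomology nor good reduction of its K3 cover decides this.
We give a necessary and sufficient condition, valid in every residue characteristic, in terms of a pencil of plane cubics.
In residue characteristic $2$ it also tells whether the reduction is classical, ordinary, or supersingular.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cO$ is a Henselian discrete valuation ring with fraction field $K$ of characteristic $0$ and perfect residue field $k$.
We write $v$ for the valuation of $\Kb$ and $\Ob$ for its valuation ring.
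A smooth proper surface over $K$ has \emph{good reduction} if it is the generic fiber of a smooth proper algebraic space over $\cO$, and \emph{potential good reduction} if this holds after a finite extension of $K$.

For K3 surfaces, Matsumoto \cite{Mat15} and Liedtke--Matsumoto \cite{LM} related potential good reduction to the Galois action on $H^2$, under a semistability hypothesis.
The Kummer surface of an abelian surface with good reduction always has potential good reduction.
In residue characteristic $2$ this is due to Lazda--Skorobogatov \cite{LS} for non-supersingular reduction and to Matsumoto \cite{Mat23} for supersingular reduction.

This paper concerns Enriques surfaces, the quotients of K3 surfaces by free involutions.
Their $l$-adic cohomology is always potentially unramified, so it gives no information.
The K3 cover is not enough either: it may have good reduction while the Enriques surface has no potential good reduction (see \cite[Section 3]{LM}, and Section \ref{sec:examples} for residue characteristic $2$).
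In characteristic $2$, moreover, an Enriques surface is \emph{classical}, \emph{ordinary}, or \emph{supersingular} according as $\Pic^\tau$ is $\bZ/2\bZ$, $\mu_2$, or $\alpha_2$, and its canonical double cover need not be normal.

\begin{ques} \label{ques}
Let $Y$ be an Enriques surface over $K$.
\begin{enumerate}
\item When does $Y$ have potential good reduction?
\item If it does and $\charac k = 2$, which of the three types is the reduction?
\end{enumerate}
\end{ques}

We answer both questions in terms of equations for $Y$.
A \emph{net} is a triple $A = (A_1,A_2,A_3)$ of ternary quadratic forms with resultant $\Res(A) \neq 0$.
It defines a morphism $\bP^2 \to \bP^2$, and we write $A_\lambda = \sum \lambda_i A_i$.
For two nets $A,B$ over $\Kb$, consider the fiber product
\[
Y_{A,B} = \{(x,y) \in \bP^2 \times \bP^2 \mid A(x) = B(y) \text{ in } \bP^2\}.
\]
It is the quotient of $\{A_i(x) = B_i(y)\} \subset \bP^5$ by $y \mapsto -y$.
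We call $(A,B)$ a \emph{presentation} of $Y$ if $Y_{A,B}$ has at worst rational double points (RDPs) and its minimal resolution is $Y_{\Kb}$.
Every Enriques surface has a presentation, by Cossec \cite{Cos} and Verra \cite{Ver}.
The pairs $(g_3 \circ A \circ g_1,\ g_3 \circ B \circ g_2)$ with $g_i \in \GL_3(\Kb)$ are said to be \emph{equivalent} to $(A,B)$.

In sums over $i = 1,2,3$, the letters $j,l$ denote the other two indices.
The half-discriminant of a form $R = \sum c_i x_i^2 + \sum m_i x_j x_l$ is
\[
h(R) = 4c_1c_2c_3 + m_1m_2m_3 - \textstyle\sum c_i m_i^2 .
\]

\begin{defn} \label{def:model}
A \emph{model} is a triple $(A,B,\beta)$, consisting of two nets with coefficients in $\Ob$ and a nonzero element $\beta \in \Ob$, such that
\begin{itemize}
\item $\Res(A)$ and $\Res(B)$ are units,
\item all first partial derivatives of $B$ are divisible by $\beta$, and
\item $A \equiv B \pmod{\beta^2}$.
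\end{itemize}
It is a model \emph{of} any pair equivalent to $(A,B)$, and $v(\beta)$ is its \emph{depth}.
The cubic forms
\[
e(\lambda) = \beta^{-2} h(B_\lambda), \qquad f(\lambda) = \beta^{-4}\bigl(h(B_\lambda) - h(A_\lambda)\bigr)
\]
have coefficients in $\Ob$ (Section \ref{subsec:family}).
The model is \emph{good} if their reductions have finitely many common zeros in $\bP^2(\kb)$ and no common singular point.
\end{defn}

Euler's identity shows that $\beta$ divides $2$.
So the depth lies between $0$ and $v(2)$, and only the first condition on a model matters if $\charac k \neq 2$.

\begin{thm} \label{thm:main}
Let $Y$ be an Enriques surface over $K$, and fix any presentation of $Y$.
\begin{enumerate}
\item $Y$ has potential good reduction if and only if the presentation has a good model.
\item If the presentation has a model, then it has one of maximal depth. If it has a good model, then the good models are exactly those of maximal depth.
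\item Suppose that $\charac k = 2$ and that $Y$ has potential good reduction, and let $b$ be the maximal depth.
The reduction is classical if $b = 0$, supersingular if $0 < b < v(2)$, and ordinary if $b = v(2)$.
\end{enumerate}
\end{thm}

Thus it suffices to test one model of maximal depth, and any model at all if $\charac k \neq 2$.
The existence of models and the maximal depth are governed by invariants.
Let $\Gamma = \SL_3^3$ act on pairs of nets as above.
Every pair is equivalent to a \emph{normalized} one, that is, one with $\Res(A) = \Res(B) = 1$.

\begin{thm} \label{thm:invariants}
There are $\Gamma$-invariant polynomials $I_1, \dots, I_N$ over $\bZ$ in the coefficients of $(A,B)$, and integers $n_1, \dots, n_N \geq 0$, all independent of $K$, with the following properties.
The $I_i$ with $n_i = 0$ generate the ring of invariants.
For nonzero $\beta \in \Ob$, a normalized pair $(A,B)$ has a model of depth $v(\beta)$ if and only if
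\[
v(I_i(A,B)) \geq n_i\, v(\beta) \quad \text{for all } i .
\]
\end{thm}

For polarized surfaces this gives a criterion of the same shape as the integrality of the $j$-invariant of an elliptic curve, or of Igusa's invariants in genus $2$ \cite{Igu}.
Let $T$ be the tact invariant of two ternary cubics.
It is a polynomial over $\bZ$ of bidegree $(18,18)$, and in every characteristic it is nonzero exactly when the cubics meet transversally \cite{Ben}.

\begin{cor} \label{cor:polarized}
Let $(A,B)$ be a normalized pair with $Y = Y_{A,B}$ smooth, and put $H = \cO_Y(1,0)$.
Then $Y$ has potential good reduction with $H$ ample on the special fiber if and only if
\[
I_i(A,B)^{108} \big/\, T\bigl(h(A_\lambda), h(B_\lambda)\bigr)^{n_i} \in \Ob \quad \text{for all } i .
\]
\end{cor}

We do not list the invariants $I_i$, and we do not determine the smallest extension over which good reduction is attained.

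Here is the idea of the proof.
In a model of positive depth, both $A$ and $B$ reduce to the Frobenius morphism of $\bP^2$, up to a linear change of coordinates.
Hence $Y_{A,B}$ collapses to a thickening of the diagonal.
The substitution $y = x + \beta\eta$ magnifies this thickening, and turns the involution into a free action of a group scheme of length $2$.
In Section \ref{sec:fibers} we show that the singularities of the resulting special fiber are controlled by the base points of the pencil spanned by $e$ and $f$.
In Section \ref{sec:proof} we show that good reduction always arises in this way, and that the depth cannot be increased beyond that of a good model.
Section \ref{sec:examples} treats a family of Enriques quotients of Kummer surfaces in which all three types of reduction occur.

Rescaling coordinates until a wild involution becomes an action of $\mu_2$ or $\alpha_2$ is the method of \cite{Mat23}.
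The invariant quadrics that we use go back to Bombieri--Mumford \cite{BM}.
Liedtke \cite{Lie} proved that they describe all Enriques surfaces and used them to lift these surfaces to characteristic $0$.
We rely on his theorem and go in the opposite direction.
In characteristic $0$, the relation between the singularities of an intersection of three quadrics and those of its discriminant is classical (cf.\ \cite{Wal}).
Over $\mathbb{C}$, Kawaguchi--Mukai--Yoshikawa \cite{KMY} expressed the Borcherds $\Phi$-function in terms of $\Res(A)\Res(B)$.

\section{Preliminaries}

The valuation of a vector is the minimum of the valuations of its entries.
If a net $A$ over $\Ob$ has unit resultant, then its reduction has no nontrivial zero, and so
\begin{equation} \label{eq:norm}
v(A(u)) = 2v(u) \qquad (u \in \Kb^3).
\end{equation}
We also have
\begin{equation} \label{eq:covariance}
\Res(g_3 \circ A \circ g_1) = \det(g_3)^4 \det(g_1)^8 \Res(A), \qquad h(R \circ g) = \det(g)^2 h(R).
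\end{equation}

\subsection{Some rational double points}

We use two standard recognition rules, valid over an algebraically closed field of any characteristic (\cite[\S 24]{Lip}, \cite{GK}).
Consider an isolated surface singularity given by one equation in three variables.
If the quadratic part of the equation is not a square, the singularity is of type $A_n$.
If the quadratic part is $z^2 \neq 0$ and the cubic part modulo $z$ is not a cube, it is of type $D_n$.

\begin{lem} \label{lem:RDP}
Let $\fm$ be the maximal ideal of $S = \kb[[u_1,u_2,w,t]]$.
Let $F \in \fm^2$ and $\varphi \in \fm \setminus \fm^2$, and assume that $S/(F,\varphi)$ is an isolated surface singularity.
Suppose that
\begin{enumerate}
\item[(a)] the quadratic part of $F$ has nondegenerate polar form, or
\item[(b)] $F$ is a unit multiple of $w^2 - u_1u_2$, and $\varphi(0,0,0,t)$ has order at most $2$.
\end{enumerate}
Then $S/(F,\varphi)$ is an RDP.
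\end{lem}

\begin{proof}
Let $\ell$ be the linear part of $\varphi$.
In case (a), the polar form has rank at least $2$ on the hyperplane $\ell = 0$, so the first rule applies.

In case (b) we may assume $F = w^2 - u_1u_2$.
If $\ell$ involves $t$, we get $A_1$.
Otherwise $\ell$ is a linear form in $u_1,u_2,w$, and $t^2$ occurs in $\varphi$.
If $F$ is not a square modulo $\ell$, the first rule applies.
If it is, then $F = z^2 + \ell\ell'$ for linear forms $z,\ell'$ in $u_1,u_2,w$.
The forms $z,\ell,\ell'$ are independent because the conic $F = 0$ is smooth.
Solving $\varphi = 0$ gives $\ell = \psi(z,\ell',t)$, where $\psi$ has order $2$ and contains $t^2$.
The equation becomes $z^2 + \ell'\psi$.
Its cubic part modulo $z$ has $\ell'$ as a simple factor, so the second rule applies.
\end{proof}

\subsection{Group schemes of length $2$ and invariant quadrics} \label{subsec:G}

By Tate--Oort \cite{TO}, a finite flat group scheme of length $2$ over $\cO$ is of the form $G = G_{\alpha,\beta} = \Spec \cO[X]/(X^2 - \alpha X)$, where $\alpha\beta = 2$ and the comultiplication is $X \mapsto X \otimes 1 + 1 \otimes X - \beta X \otimes X$.
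A representation is a module with an operator $\delta$ such that $\delta^2 = -\beta\delta$, the coaction being $s \mapsto 1 \otimes s + X \otimes \delta(s)$.
If $\charac k = 2$, then $G_{\kb}$ is $\mu_2$ if $\beta$ is a unit, $\bZ/2\bZ$ if $\alpha$ is a unit, and $\alpha_2$ otherwise.

Let $G$ act on $\bP^5_{\cO}$, with coordinates $x_1,x_2,x_3,\eta_1,\eta_2,\eta_3$, by
\begin{equation} \label{eq:action}
\delta(x_i) = 0, \qquad \delta(\eta_i) = -y_i, \qquad \text{where } y_i := x_i + \beta\eta_i .
\end{equation}
On the generic fiber this is the involution $(x,y) \mapsto (x,-y)$.
A geometric point is fixed if and only if $(0,-y)$ is a multiple of $(x,\eta)$, that is, if and only if $x = 0$ or $y = 0$.
The action is free at all other points.

The invariant quadratic forms have the basis
\begin{equation} \label{eq:basis}
x_i^2, \qquad x_jx_l, \qquad \eta_i^2 + \alpha x_i\eta_i, \qquad x_j\eta_l + x_l\eta_j + \beta\eta_j\eta_l \qquad (i = 1,2,3).
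\end{equation}
Indeed, the last two are $(y_i^2 - x_i^2)/\beta^2$ and $(y_jy_l - x_jx_l)/\beta$.
So these twelve forms are a basis over $K$, and they remain independent over $k$.

\subsection{Cossec--Verra polarizations}

A \emph{Cossec--Verra polarization} on an Enriques surface is a nef line bundle $H$ such that $H^2 = 4$ and $|H \cdot E| \geq 2$ for all nonzero isotropic classes $E$ in $\Num$.
For nef $H$ with $H^2 = 4$, the last condition means that $H$ is globally generated \cite[Chapter IV]{CD}.
Nef and big line bundles on Enriques surfaces have no higher cohomology, in any characteristic \cite[Chapter I, \S 5]{CD}.

\begin{thm}[{Liedtke \cite[Section 3]{Lie}}] \label{thm:liedtke}
Let $Z$ be an Enriques surface over an algebraically closed field, with a Cossec--Verra polarization $H$.
Let $G$ be the Cartier dual of $\Pic^\tau_Z$, and let $\pi \colon \tilde Z \to Z$ be the canonical $G$-torsor.
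Let $Z \to Z'$ be the contraction of the curves orthogonal to $H$, so that $Z'$ has at worst RDPs.
Then $\pi$ is the pullback of a $G$-torsor $\tilde Z' \to Z'$, and $|\pi^*H|$ embeds $\tilde Z'$ in $\bP^5$ as a complete intersection of three quadrics.
\end{thm}

A presentation $(A,B)$ of $Y$ gives a Cossec--Verra polarization $H$, the pullback of $\cO(1,0)$.
Conversely, $H$ determines $(A,B)$ up to equivalence.
The $x_i$ and the $y_i$ span the invariant and the anti-invariant sections of $\pi^*H$, and the forms $B_i(y) - A_i(x)$ span the quadratic relations among them.

\subsection{Integral points in orbits}

Let $N$ be a representation of $\Gamma$ on a free $\bZ$-module of finite rank.
We use two facts from \cite{Ses} and \cite{FvdK}.
First, $\bZ[N]^\Gamma$ is finitely generated.
Second, given an equivariant surjection of $\cO$-algebras, every invariant of the target has a power that lifts to an invariant of the source.
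The next lemma is a well-known form of semistable reduction in invariant theory.

\begin{lem} \label{lem:orbit}
The $\Gamma(\Kb)$-orbit of $w \in N \otimes \Kb$ meets $N \otimes \Ob$ if and only if every element of $\bZ[N]^\Gamma$ takes an integral value at $w$.
\end{lem}

\begin{proof}
Necessity is clear.
For the converse we may assume that $w$ is defined over $K$.
Let $Z$ be the closure of its orbit in $\Spec \cO[N]$, and let $\varpi$ be a uniformizer.
If $Z_k$ were empty, $\varpi^{-1}$ would be an invariant function on $Z$.
A power of it would lift to $\cO[N]^\Gamma = \cO \otimes \bZ[N]^\Gamma$, contrary to the assumption.
So $Z_k$ has a closed point.
Since the orbit is open and dense in $Z$, some one-dimensional integral closed subscheme of the local scheme of $Z$ at this point meets the orbit.
This subscheme is finite over the Henselian ring $\cO$, and it gives the required point.
\end{proof}

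\section{Special fibers of models} \label{sec:fibers}

\subsection{The family attached to a model} \label{subsec:family}

Let $(A,B,\beta)$ be a model.
After extending $K$ we may assume that it is defined over $\cO$.
Put $\alpha = 2/\beta$ and write
\[
B_\lambda(x) = \sum c_i x_i^2 + \beta \sum d_i x_jx_l, \qquad
B_\lambda(x) - A_\lambda(x) = \beta^2 \Bigl(\sum s_i x_i^2 + \sum r_i x_jx_l\Bigr),
\]
where $c_i,d_i,r_i,s_i$ are linear forms in $\lambda$ over $\cO$.
Then $F_\lambda := \beta^{-2}(B_\lambda(x + \beta\eta) - A_\lambda(x))$ equals
\begin{equation} \label{eq:F}
\sum c_i(\eta_i^2 + \alpha x_i\eta_i) + \sum d_i(x_j\eta_l + x_l\eta_j + \beta\eta_j\eta_l) + \sum s_i x_i^2 + \sum r_i x_jx_l .
\end{equation}
It is invariant under $G = G_{\alpha,\beta}$, and on the two fixed planes we have
\begin{equation} \label{eq:planes}
F_\lambda|_{x=0} = B_\lambda(\eta), \qquad F_\lambda|_{y=0} = -A_\lambda(\eta).
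\end{equation}
Let $\cX \subset \bP^5_{\cO}$ be the common zero scheme of the $F_\lambda$.
As the resultants are units, $\cX$ misses both planes.
Hence $G$ acts freely on $\cX$, and $x$ and $y$ define finite morphisms $\cX \to \bP^2_{\cO}$.
In particular $\cX$ is a flat family of complete intersection surfaces.
The quotient $\cY = \cX/G$ is flat and projective, commutes with base change, and has generic fiber $Y_{A,B}$.
Let $Y_0$ be its geometric special fiber.

Expanding $h(A_\lambda)$ and $h(B_\lambda)$ and using $2 = \alpha\beta$, we see that $e$ and $f$ are integral, and that modulo $\beta$
\begin{equation} \label{eq:ef}
\begin{aligned}
e &\equiv \alpha^2 c_1c_2c_3 - \sum c_i d_i^2, \\
f &\equiv \alpha^2 \sum s_i c_jc_l + \sum r_i d_jd_l - \alpha \sum c_i d_i r_i + \sum c_i r_i^2 - \sum s_i d_i^2 .
\end{aligned}
\end{equation}

An \emph{admissible change} replaces $(A,B)$ with $(g_3 \circ A \circ g_1,\ g_3 \circ B \circ g_2)$, where $g_i \in \GL_3(\Ob)$ and $g_1 \equiv g_2 \pmod \beta$.
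The result is again a model, because the derivatives of $B$ are divisible by $\beta$.
Moreover $\det(g_1)^2 \equiv \det(g_2)^2 \pmod{\beta^2}$.
So by \eqref{eq:covariance} the module $\Ob e + \Ob f$ is preserved, up to the substitution of $\lambda$ given by $g_3$.

A \emph{base point} is a common zero in $\bP^2(\kb)$ of the reductions of $e$ and $f$.
It is \emph{transversal} if their differentials there are independent.

\begin{prop} \label{prop:fiber}
The surface $Y_0$ has at worst RDPs if and only if the model is good.
It is smooth if and only if all base points are transversal.
\end{prop}

For the rest of this section we work over $\kb$, and keep the same letters for reductions.
Let $\Pi$ be the quotient by $G$ of the complement of the fixed planes in $\bP^5$.
It is a smooth fivefold, for which we give charts below.
Each $F_\lambda$ defines a divisor $\Pi_\lambda \subset \Pi$, and $Y_0$ is the intersection of these divisors.

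\begin{lem} \label{lem:local}
Let $\lambda \in \bP^2(\kb)$, and put $S_\lambda = Y_0 \cap \Sing(\Pi_\lambda)$.
\begin{enumerate}
\item If $\lambda$ is not a base point, then $S_\lambda$ is empty.
\item If $\lambda$ is a common singular point of $e$ and $f$, then $S_\lambda$ is infinite.
\item If $\lambda$ is any other base point, then $S_\lambda$ is finite, and it is empty if and only if $\lambda$ is transversal.
For each $z \in S_\lambda$ there is a basis $\lambda,\mu,\nu$ of $\kb^3$ such that $\Pi_\mu$ is smooth at $z$, and $(F,\varphi) = (F_\lambda,F_\nu)$ satisfies (a) or (b) of Lemma \ref{lem:RDP} in suitable local coordinates on $\Pi_\mu$.
\end{enumerate}
\end{lem}

The lemma is proved in the next two subsections.

\begin{proof}[Proof of Proposition \ref{prop:fiber}]
For $z \in Y_0$, the set $\Lambda(z) = \{\lambda \mid z \in S_\lambda\}$ is a linear subspace of $\bP^2$.
The embedding dimension of $Y_0$ at $z$ is $3 + \dim \Lambda(z)$, where $\dim \emptyset = -1$.
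In particular $\Sing(Y_0) = \bigcup_\lambda S_\lambda$, and the second assertion follows from Lemma \ref{lem:local}.

Suppose that the model is good.
Then $\Sing(Y_0)$ is finite.
For a singular point $z$, the space $\Lambda(z)$ consists of base points, so it is a single point $\lambda$.
In the notation of Lemma \ref{lem:local}(3), $F_\nu$ then has nonzero differential on $\Pi_\mu$ at $z$.
Thus $z$ is an RDP by Lemma \ref{lem:RDP}.

Conversely, suppose that $Y_0$ has at worst RDPs.
By Lemma \ref{lem:local}(2), $e$ and $f$ have no common singular point.
Since RDPs have embedding dimension $3$, the set $\bigcup_z \Lambda(z)$ is finite.
By Lemma \ref{lem:local}(3), only finitely many base points are not transversal.
Hence the base locus contains no curve.
\end{proof}

\subsection{Case of depth $0$} \label{subsec:depth0}

Here $\beta$ is a unit, so $e,f$ span the same space as $P = h(A_\lambda)$ and $Q = h(B_\lambda)$.
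In every characteristic, $h(R) = 0$ if and only if $R$ is a product of two linear forms.
The differential of $h$ at $R = x_1x_2$ is $R' \mapsto -R'(0,0,1)$, and its differential at $R = x_1^2$ is zero.
So at a zero $\lambda$ of $P$ there are two possibilities.
\begin{itemize}
\item The conic $A_\lambda$ is a pair of distinct lines meeting at a point $x_\lambda$. Then $P$ is smooth at $\lambda$, with tangent line $\{\mu \mid A_\mu(x_\lambda) = 0\}$.
\item The conic $A_\lambda$ is a double line. Then $P$ is singular at $\lambda$.
\end{itemize}
The same holds for $B$ and $Q$, with a point $y_\lambda$.

The fivefold $\Pi$ is a $\mathbb{G}_m$-bundle over $\bP^2 \times \bP^2$.
In affine coordinates, with fiber coordinate $\gamma$, the equation of $\Pi_\lambda$ is $\gamma B_\lambda(y) - A_\lambda(x)$.
It is singular at $(x,y,\gamma)$ if and only if $x$ and $y$ are singular points of the conics $A_\lambda$ and $B_\lambda$.
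This proves (1).
If both conics are double lines, these lines define a $\bP^3 \subset \bP^5$ on which $F_\lambda$ vanishes.
The two remaining quadrics cut out a set of positive dimension in it, which proves (2).

In case (3) we may assume by symmetry that $A_\lambda = u_1u_2$ with independent linear forms $u_1,u_2$.
Then $S_\lambda$ lies over $x_\lambda$, so it is finite.
Choose $\mu$ with $A_\mu(x_\lambda) \neq 0$, and complete to a basis by $\nu$.
At a point of $S_\lambda$ we have $B_\mu(y) \neq 0$, so the equation of $\Pi_\mu$ can be solved for $\gamma$.

If $B_\lambda$ is a pair of distinct lines, then $S_\lambda$ is nonempty if and only if $A(x_\lambda) = B(y_\lambda)$ in $\bP^2$.
This says that $P$ and $Q$ are tangent at $\lambda$.
In that case (a) holds.

If $B_\lambda = w^2$, then $\lambda$ is not transversal.
The forms $B_\mu$ and $B_\nu$ have no common zero on the line $w = 0$.
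Therefore $A_\mu(x_\lambda)B_\nu - A_\nu(x_\lambda)B_\mu$ restricts to a nonzero binary quadratic form on this line.
Its zeros are the points of $S_\lambda$, so $S_\lambda \neq \emptyset$.
After replacing $u_1$ with $u_1/\gamma$, we see that (b) holds at each of them.

\subsection{Case of positive depth}

Now $\charac k = 2$ and $\beta = 0$ in $\kb$.
Since $B_\lambda = \sum c_i x_i^2$ and $\Res(B) \neq 0$, the linear forms $c_1,c_2,c_3$ are independent.
The admissible changes induce all substitutions
\[
(x,\eta) \mapsto (gx,\ g\eta + Mx) \qquad (g \in \GL_3(\kb),\ M \in M_3(\kb)),
\]
and we use these freely.
On the chart $x_1 = 1$, the quotient $\Pi$ is the affine space with coordinates
\[
x_2, \quad x_3, \quad \xi_2 = \eta_2 + x_2\eta_1, \quad \xi_3 = \eta_3 + x_3\eta_1, \quad \gamma = \eta_1^2 + \alpha\eta_1,
\]
and \eqref{eq:F} becomes
\begin{multline} \label{eq:chart}
\gamma(c_1 + c_2x_2^2 + c_3x_3^2) + c_2(\xi_2^2 + \alpha x_2\xi_2) + c_3(\xi_3^2 + \alpha x_3\xi_3) + d_1(x_2\xi_3 + x_3\xi_2) \\
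+ d_2\xi_3 + d_3\xi_2 + s_1 + s_2x_2^2 + s_3x_3^2 + r_1x_2x_3 + r_2x_3 + r_3x_2 .
\end{multline}

Any point of $\Pi$ can be moved to the origin of this chart.
The divisor $\Pi_\lambda$ is singular there if and only if $c_1,d_2,d_3,s_1,r_2,r_3$ all vanish at $\lambda$.
In that case $e(\lambda) = f(\lambda) = 0$ by \eqref{eq:ef}, which proves (1).
The vanishing also says that $F_\lambda$ involves neither $x_1$ nor $\eta_1$.
So we have the following description.
\begin{itemize}
\item[($*$)] $\Pi_\lambda$ is singular at the image of $(x,\eta)$ if and only if $F_\lambda$ is invariant under translation by the plane spanned by $(x,\eta)$ and $(0,x)$.
\end{itemize}

Let $\lambda$ be a base point.
We bring $F_\lambda$ into a normal form, evaluating all coefficients at $\lambda$.
The form $B_\lambda$ is a nonzero square, so we may assume $(c_1,c_2,c_3) = (0,0,1)$.
Then $e(\lambda) = d_3^2$, and hence $d_3 = 0$.
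A linear change of the first two coordinates makes $d_2 = 0$.
Adding a multiple of $x_1$ to $\eta_3$ makes $s_1 = 0$.
Now $f(\lambda) = r_3^2$, and hence $r_3 = 0$.
Adding a multiple of $x_2$ to $\eta_3$ makes $s_2 = 0$.
Finally we make $r_2 = 0$, by adding a multiple of $x_1$ to $\eta_2$ if $d_1 \neq 0$, and by a linear change of the first two coordinates if $d_1 = 0$.
We obtain
\[
F_\lambda = \eta_3^2 + \alpha x_3\eta_3 + d\,(x_2\eta_3 + x_3\eta_2) + r\,x_2x_3 + s\,x_3^2 \qquad (d,r,s \in \kb).
\]
By \eqref{eq:ef}, the differentials of $e$ and $f$ at $\lambda$ are the linear forms
\[
d^2 c_1 \qquad \text{and} \qquad (r^2 + \alpha d r)\,c_1 + d^2 s_1 .
\]
Let $\mu$ and $\nu$ be the vectors at which $(c_1,c_2,c_3)$ takes the values $(1,0,0)$ and $(0,1,0)$.
By \eqref{eq:chart}, $\Pi_\mu$ is smooth on our chart, with coordinates $x_2,x_3,\xi_2,\xi_3$.
There are three cases.

Suppose $d = r = 0$.
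This is the case of a common singular point.
By ($*$), $\Pi_\lambda$ is singular wherever $x_3 = \eta_3 = 0$.
The two remaining quadrics cut out a set of positive dimension in this $\bP^3$, which proves (2).

Suppose $d \neq 0$.
The polar form of $F_\lambda$ is nondegenerate in $x_2,x_3,\eta_2,\eta_3$.
By ($*$), $\Sing(\Pi_\lambda)$ is the $\gamma$-axis, on which \eqref{eq:chart} restricts to $\gamma c_1 + s_1$.
So $S_\lambda$ is a single point if $s_1$ is a multiple of $c_1$, and is empty otherwise.
The first alternative says exactly that $\lambda$ is not transversal.
At that point, the polar form of the quadratic part of $F_\lambda$ on $\Pi_\mu$ has Pfaffian $d^2$, so (a) holds.

Suppose $d = 0$ and $r \neq 0$.
Then $\lambda$ is not transversal.
By ($*$), $\Sing(\Pi_\lambda)$ is the plane $x_2 = x_3 = \xi_3 = 0$.
On this plane $F_\mu = 0$ determines $\gamma$, and $F_\nu = \xi_2^2 + d_3(\nu)\xi_2 + s_1(\nu)$.
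So $S_\lambda$ is finite and nonempty.
On our chart,
\[
F_\lambda = \xi_3^2 + x_3\bigl(rx_2 + \alpha\xi_3 + (s + \gamma)x_3\bigr).
\]
Hence (b) holds, with $w = \xi_3$, with $u_1,u_2$ the two factors of the second term, and with $t$ a translate of $\xi_2$.
This completes the proof of Lemma \ref{lem:local}.

\section{Proof of main theorems} \label{sec:proof}

We compare different models in Section \ref{subsec:maximal} and prove Theorem \ref{thm:invariants} in Section \ref{subsec:invariants}.
We relate models to good reduction in Section \ref{subsec:end}.

\subsection{Good models have maximal depth} \label{subsec:maximal}

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\Kb^3$.
For any nets $A$ and $B$ there is a matrix $g$ with $B(g\epsilon_i) = A(\epsilon_i)$ for all $i$, because $B \colon \Kb^3 \to \Kb^3$ is surjective.

\begin{lem} \label{lem:adapted}
Let $(A,B,\beta)$ be a model, and let $g \in M_3(\Kb)$ satisfy $B(g\epsilon_i) = A(\epsilon_i)$ for all $i$.
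Then $g \in 1 + \beta M_3(\Ob)$, and $A \equiv B \circ g \pmod{\beta^2}$.
\end{lem}

\begin{proof}
Put $u = g\epsilon_i - \epsilon_i$.
Then $B(u) + dB_{\epsilon_i}(u) = A(\epsilon_i) - B(\epsilon_i)$ is divisible by $\beta^2$.
By \eqref{eq:norm} the first term has valuation $2v(u)$, while the second has valuation at least $v(\beta) + v(u)$.
Hence $v(u) \geq v(\beta)$.
The congruence follows by expanding $B(x + (g-1)x)$.
\end{proof}

\begin{lem} \label{lem:stable}
Let $e,f$ be cubics over $\Ob$ whose reductions have finitely many common zeros and no common singular point.
If $g \in \SL_3(\Kb)$ and both $e \circ g$ and $f \circ g$ are integral, then $g \in \SL_3(\Ob)$.
\end{lem}

\begin{proof}
By the theory of elementary divisors we may assume that $g$ is diagonal, with entries of valuations $w_1 \geq w_2 \geq w_3$ and $\sum w_i = 0$.
No monomial of negative weight occurs in the reductions of $e$ and $f$.
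If $w_2 > w_3$, this excludes all multiples of $\lambda_3^2$, so $(0:0:1)$ is a common singular point.
If $w_2 = w_3 < 0$, both reductions are divisible by $\lambda_1$.
Therefore all $w_i$ vanish.
\end{proof}

\begin{prop} \label{prop:maximal}
Let $(A,B,\beta)$ and $(A',B',\beta')$ be models of the same pair.
If the first is good and $v(\beta') \geq v(\beta)$, then $v(\beta') = v(\beta)$ and the second is good.
\end{prop}

\begin{proof}
Write $A' = g_3 \circ A \circ g_1$ and $B' = g_3 \circ B \circ g_2$.

Suppose $v(\beta) = 0$.
Moving a scalar into $g_1$ and $g_2$, we may assume $\det(g_3) = 1$.
By \eqref{eq:covariance}, $\det(g_1)$ and $\det(g_2)$ are units.
So $h(A'_\lambda)$ and $h(B'_\lambda)$ are unit multiples of the transforms of $h(A_\lambda)$ and $h(B_\lambda)$ by $g_3$.
Lemma \ref{lem:stable} gives $g_3 \in \SL_3(\Ob)$.
Thus $h(B'_\lambda)$ has nonzero reduction, $\beta'$ is a unit, and the second model is good.

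Suppose $v(\beta) > 0$.
We normalize both models by admissible changes.
First, we may assume that $g_1$ is a diagonal matrix $t$.
By Lemma \ref{lem:adapted} applied to the first model, we may assume $B(\epsilon_i) = A(\epsilon_i)$ for all $i$.
Then $B'(g_2^{-1}t\epsilon_i) = A'(\epsilon_i)$.
By the same lemma applied to the second model, we may assume $g_2 = t$.
The reductions of $A$ and $A'$ involve only squares and have nonzero resultants.
Hence $(A(\epsilon_i))_i$ and $(A'(\epsilon_i))_i$ are bases of $\Ob^3$, and we may assume that both are the standard basis.
Then $g_3 = t^{-2}$.
Multiplying $t$ by a scalar does not change $A'$ or $B'$, so we may assume $\det(t) = 1$.

Let $e',f'$ be the cubics of the second model.
By \eqref{eq:covariance},
\[
e \circ t^{-2} = (\beta'/\beta)^2 e', \qquad f \circ t^{-2} = (\beta'/\beta)^4 f' .
\]
The right-hand sides are integral, so $t \in \SL_3(\Ob)$ by Lemma \ref{lem:stable}.
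Since $e$ has nonzero reduction, $\beta'/\beta$ is a unit, and the second model is good.
\end{proof}

\subsection{Proof of Theorem \ref{thm:invariants}} \label{subsec:invariants}

Let $N_0$ be the representation of $\Gamma$ on pairs of triples of quadratic forms.
Let $W \subset \Spec \bZ[N_0]$ be the subscheme of normalized pairs.
For $w = (A,B) \in W(\Ob)$, consider the condition
\begin{itemize}
\item[$(M_\beta)$] $(A, B \circ g, \beta)$ is a model for some $g \in \GL_3(\Ob)$.
\end{itemize}
It is invariant under $\Gamma(\Ob)$.
A pair with unit resultants that is equivalent to $w \in W(\Kb)$ differs from a $\Gamma(\Kb)$-translate of $w$ only by unit factors.
So $w$ has a model of depth $v(\beta)$ if and only if some such translate is integral and satisfies $(M_\beta)$.

We express $(M_\beta)$ by functions on $W$.
Let $\tilde W$ be the scheme of triples $(A,B,g)$ with $(A,B) \in W$, $g \in M_3$, and $B(g\epsilon_i) = A(\epsilon_i)$ for all $i$.
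As $\Res(B) = 1$, it is finite and locally free of degree $8^3$ over $W$.
Let $\Psi$ be the following finite set of functions $\psi$ on $W$, with weights $n(\psi)$:
\begin{itemize}
\item the coefficients of the first partial derivatives of $B$, with weight $1$;
\item for each coefficient $\rho$ of $A - B \circ g$ and each $1 \leq m \leq 8^3$, the coefficient of $X^{8^3 - m}$ in the characteristic polynomial of $\rho$ over $W$, with weight $2m$.
\end{itemize}
We claim that for $w \in W(\Ob)$,
\begin{equation} \label{eq:psi}
(M_\beta) \iff v(\psi(w)) \geq n(\psi)\,v(\beta) \text{ for all } \psi \in \Psi .
\end{equation}
By Newton polygons, the right-hand side says that the derivatives of $B$ are divisible by $\beta$, and that $A \equiv B \circ g \pmod{\beta^2}$ for every point $(A,B,g)$ of $\tilde W$ above $w$.
This follows from $(M_\beta)$ by Lemma \ref{lem:adapted}.
The converse is trivial if $\beta$ is a unit.
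Otherwise the congruence forces $g$ to be invertible, because $\Res(A)$ is a unit, and $(M_\beta)$ follows.

Next we make \eqref{eq:psi} equivariant.
Lift each $\psi$ to $\bZ[N_0]$.
Write $\psi(\sigma w) = \sum_m a_m(\sigma)\psi_m(w)$ for $\sigma \in \Gamma$, where the $a_m$ are distinct members of a $\bZ$-basis of $\bZ[\Gamma]$.
The $\psi_m$ span a $\Gamma$-submodule $M_\psi \subset \bZ[N_0]$ of finite rank that contains $\psi$.
If $w$ satisfies $(M_\beta)$, then all values of $\sigma \mapsto \psi(\sigma w)$ on $\Gamma(\Ob)$ are divisible by $\beta^{n(\psi)}$.
Since $\Gamma$ is smooth and $\kb$ is algebraically closed, this function is divisible by $\beta^{n(\psi)}$ in $\Ob[\Gamma]$.
Hence every $\psi_m(w)$ is divisible by $\beta^{n(\psi)}$.

Put $N = N_0 \oplus \bigoplus_\psi M_\psi^\vee$.
For $w \in W(\Kb)$, let
\[
w_\beta = \bigl(w,\ (\beta^{-n(\psi)} \mathrm{ev}_w)_\psi\bigr) \in N \otimes \Kb ,
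\]
where $\mathrm{ev}_w$ is evaluation at $w$.
The map $w \mapsto w_\beta$ is equivariant.
We have shown that $w_\beta$ is integral if and only if $w$ is integral and satisfies $(M_\beta)$.
By Lemma \ref{lem:orbit}, $w$ has a model of depth $v(\beta)$ if and only if all elements of $\bZ[N]^\Gamma$ are integral at $w_\beta$.

Grade $\bZ[N]$ by giving degree $0$ to the coordinates of $N_0$ and degree $n(\psi)$ to $M_\psi$.
Choose finitely many homogeneous generators $J_i$ of $\bZ[N]^\Gamma$, of degrees $n_i$, and put $I_i(w) = J_i(w,(\mathrm{ev}_w)_\psi)$.
Then $J_i(w_\beta) = \beta^{-n_i} I_i(w)$, and the generators of degree $0$ generate $\bZ[N_0]^\Gamma$.
This proves the theorem. \qed

\subsection{End of proof of Theorem \ref{thm:main}} \label{subsec:end}

Depths are bounded by $v(2)$.
So by Theorem \ref{thm:invariants}, if a model exists then the depth attains a maximum, namely $\min_{n_i > 0} v(I_i)/n_i$.
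Together with Proposition \ref{prop:maximal}, this proves (2).

Suppose that the presentation has a good model.
By Proposition \ref{prop:fiber}, both geometric fibers of the family $\cY$ of Section \ref{subsec:family} have at worst RDPs.
By Artin \cite{Art}, after a finite extension such a family has a simultaneous minimal resolution as an algebraic space.
Hence $Y$ has potential good reduction.

Conversely, suppose that $Y$ is the generic fiber of a smooth proper algebraic space $\mathcal{Z}$ over $\cO$.
We extend $K$ freely.
The geometric special fiber $Z_0$ is an Enriques surface, and specialization identifies the unimodular lattices $\Num(Y_{\Kb})$ and $\Num(Z_0)$.
Let $H$ be the polarization given by the presentation, extended to $\mathcal{Z}$.

We first arrange that $H$ is nef on $Z_0$.
Let $L$ be ample on $Y$.
The hyperplanes orthogonal to the $(-2)$-vectors of $\Num(Y_{\Kb})$ are locally finite in the positive cone.
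So for large $n$, no $(-2)$-vector $C$ satisfies $C \cdot H < 0 \leq C \cdot (nH + L)$.
By the existence and termination of flops for surfaces with numerically trivial canonical class \cite[Propositions 4.2 and 4.5]{LM}, finitely many flops make the ample class $nH + L$ nef on the special fiber.
They preserve smoothness and the isomorphism class of $Z_0$.
Now $H$ is nonnegative on all $(-2)$-curves of $Z_0$, so it is nef, and it is a Cossec--Verra polarization on $Z_0$.

The group scheme $\Pic^\tau_{\mathcal{Z}/\cO}$ is finite and flat of length $2$ \cite[Section 4]{Lie}.
Write its Cartier dual as $G = G_{\alpha,\beta}$.
By \cite[Proposition 6.2.1]{Ray} there is a $G$-torsor $\pi \colon \tilde{\mathcal{Z}} \to \mathcal{Z}$ that induces the canonical torsor on each geometric fiber.
The sheaf $\pi_*\cO_{\tilde{\mathcal{Z}}}$ is an extension of a numerically trivial line bundle by $\cO_{\mathcal{Z}}$.
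Hence the positive powers of $\pi^*H$ have no higher cohomology on the fibers, and their modules of sections are free and commute with base change.
Put $V = H^0(\pi^*H)$.
By Theorem \ref{thm:liedtke}, $V$ has rank $6$, and $\Sym^2 V \to H^0(\pi^*H^{\otimes 2})$ is surjective with kernel $E$ of rank $3$.
On each geometric fiber, $E$ defines the surface $\tilde Z'$ of that theorem, on which $G$ acts freely.

We claim that $V$ has a basis $x_i,\eta_i$ as in \eqref{eq:action}.
If $\beta$ is a unit, take bases $x_i$ of $\ker\delta$ and $y_i$ of $\ker(\delta + \beta)$, and put $\eta_i = (y_i - x_i)/\beta$.
Otherwise $\delta^2 = 0$ on $V \otimes k$, so $\delta$ has rank at most $3$ there.
The linear subspace of $\bP^5_k$ defined by the image of $\delta$ is fixed by $G$.
It therefore misses the surface $\tilde Z'$, and the rank is exactly $3$.
Choose $\eta_i \in V$ such that the $\eta_i$ and $\delta(\eta_i)$ form a basis, and put $x_i = -\delta(\eta_i) - \beta\eta_i$.
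This proves the claim.

The action of $G$ on $E$ is trivial, since it is trivial over $K$.
By \eqref{eq:basis}, the elements of $E$ have the form \eqref{eq:F} for some integral linear forms $c_i,d_i,r_i,s_i$.
These define $A$ and $B$.
By \eqref{eq:planes} and the freeness of the action, their resultants are units.
So $(A,B,\beta)$ is a model.
It is a model of the given presentation, because both come from $H$.
Its special fiber $Y_0$ is the contraction of $Z_0$ defined by $H$, which has at worst RDPs.
By Proposition \ref{prop:fiber} the model is good.
This proves (1).

Finally, $v(\beta)$ is the maximal depth by (2), and $\Pic^\tau_{Z_0}$ is the Cartier dual of $(G_{\alpha,\beta})_{\kb}$.
This proves (3). \qed

\begin{proof}[Proof of Corollary \ref{cor:polarized}]
Put $T_0 = T(h(A_\lambda),h(B_\lambda))$.
It is nonzero by the argument of Section \ref{subsec:depth0}, applied over $\Kb$.
A change of basis in a pencil multiplies $T$ by the $18$th power of its determinant.
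So by \eqref{eq:covariance}, every model of $(A,B)$ satisfies
\[
v(T_0) = 108\,v(\beta) + v(T(e,f)).
\]
If $Y$ has good reduction with $H$ ample on the special fiber, the construction above needs no flops and gives a model with $Y_0$ smooth.
Then $T(e,f)$ is a unit by Proposition \ref{prop:fiber}, and the ratios are integral by Theorem \ref{thm:invariants}.

Conversely, suppose that the ratios are integral.
Those with $n_i = 0$ show that all invariants are integral, so a model exists.
For a model of maximal depth we have $v(\beta) = v(I_i)/n_i$ for some $i$ with $n_i > 0$, and hence $v(T_0) \leq 108\,v(\beta)$.
Thus $T(e,f)$ is a unit and $\cY$ is smooth.
As $x \colon \cY \to \bP^2_{\cO}$ is finite, $H$ is ample on $\cY$.
\end{proof}

\section{Examples} \label{sec:examples}

We apply Theorem \ref{thm:main} to Enriques quotients of Kummer surfaces.
Assume $\charac k = 2$ and $v(2) = 1$.
For $\kappa \in K^*$ with $\kappa^2 \neq 1$, let $J$ be the Jacobian of the genus $2$ curve
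\[
w^2 = (\theta^3 - \kappa)(\theta^3 - \kappa^{-1}) = \theta^6 - \tau\theta^3 + 1, \qquad \tau = \kappa + \kappa^{-1}.
\]
Let $\theta_1, \dots, \theta_6$ be the roots of the sextic.
Over $\Kb$, the surface $\Km(J)$ is defined in $\bP^5$ by $\sum_m \theta_m^n z_m^2 = 0$ for $n = 0,1,2$ \cite[Section 10.3]{Dol}.
Changing the signs of the three coordinates that belong to one cubic factor is a free involution.
Let $Y_\kappa$ be the quotient.

\begin{prop}
Put $\nu = v(\kappa - \kappa^{-1})$.
The potential good reductions of $J$ and $Y_\kappa$ are as follows.
\[
\begin{array}{c|ccccc}
 & \nu < -3 & \nu = -3 & -3 < \nu < 2 & \nu = 2 & \nu > 2 \\ \hline
J & \text{supersingular} & \text{supersingular} & \text{supersingular} & \text{ordinary} & \text{none} \\
Y_\kappa & \text{none} & \text{classical} & \text{supersingular} & \text{ordinary} & \text{none}
\end{array}
\]
For $-3 \leq \nu \leq 2$ the maximal depth is $(3 + \nu)/5$.
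\end{prop}

In particular, for $\nu < -3$ the surface $\Km(J)$ has potential good reduction by \cite{Mat23}, while its quotient $Y_\kappa$ does not.

\begin{proof}
Replacing $\kappa$ with $\pm\kappa^{\pm1}$, we may assume $v(\kappa) \geq 0$ and $v(\kappa - 1) \geq v(\kappa + 1)$.
We have $\tau \pm 2 = (\kappa \pm 1)^2/\kappa$.
If $\nu \leq 2$, then $v(\kappa - 1) = v(\kappa + 1)$ and $v(\tau \pm 2) = \nu$.
If $\nu > 2$, then $v(\kappa - 1) > 1 = v(\kappa + 1)$.

Putting $u = \theta + \theta^{-1}$, we see that $J$ is isogenous to the product of the two elliptic curves $w^2 = (u \pm 2)(u^3 - 3u - \tau)$.
Their $j$-invariants are
\[
\frac{2^8\,3^3\,(5 \mp 2\tau)^3}{(2 \mp \tau)(2 \pm \tau)^3}.
\]
These have positive valuation for $\nu < 2$, are units for $\nu = 2$, and are not integral for $\nu > 2$.
This gives the first row.

Rescale $\theta$ so that the roots are $\zeta$ and $\kappa^{2/3}\zeta$ with $\zeta^3 = 1$.
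Substitute $z_\zeta = x_1 + x_2\zeta + x_3\zeta^2$ in the first triple of coordinates, do the same with $y$ in the second, and rescale the variables.
We obtain the presentation
\[
A_i = x_i^2 + a_i x_jx_l, \quad B_i = y_i^2 + b_i y_jy_l, \qquad a = (2,2,2), \quad b = (2\kappa^{-1},2,2\kappa).
\]
Diagonal substitutions replace $(a_i,b_i)$ with $(t_ia_i,t_ib_i)$, for any $t_i$ with $t_1t_2t_3 = 1$.
The resultant of a net of this shape is $(1 + a_1a_2a_3)^3$, so both resultants remain units.

Suppose $-3 \leq \nu \leq 2$.
Choose $\beta$ with $\beta^5 = 8(2 - \tau)$, so that $v(\beta) = (3 + \nu)/5$, and put
\[
(t_1,t_2,t_3) = \Bigl(\frac{4(\kappa - 1)}{\beta^3},\ \frac{\beta}{2},\ \frac{\beta^2}{2(\kappa - 1)}\Bigr), \qquad \varepsilon = \frac{\beta}{\kappa - 1}.
\]
In the notation of Section \ref{subsec:family}, we get $c_i = \lambda_i$, $s_i = 0$, and
\[
(d_1,d_2,d_3) = (-\varepsilon\lambda_1,\ \lambda_2,\ \kappa\varepsilon\lambda_3), \qquad (r_1,r_2,r_3) = (\lambda_1,\ 0,\ \lambda_3).
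\]
The valuation $v(\varepsilon)$ is $(3 + \nu)/5$ for $\nu \leq 0$ and $3(2 - \nu)/10$ for $\nu \geq 0$.
It is nonnegative, so this is a model.

If $\nu > -3$, then by \eqref{eq:ef} the reduction of $f$ is $(1 + \alpha\varepsilon)(\lambda_1^3 + \lambda_3^3)$.
Here $1 + \alpha\varepsilon = (\kappa + 1)/(\kappa - 1)$ is a unit.
So $f$ reduces to three distinct lines through $(0:1:0)$, a point at which the reduction of $e$ does not vanish.
The model is therefore good.
If $\nu = -3$, then $h(A_\lambda)$ and $h(B_\lambda)$ reduce to unit multiples of $\lambda_2^3 + \beta^2\lambda_3^3$ and $\lambda_2^3 + \beta^2\lambda_1^3$.
These meet in nine distinct points, so the model is again good.
Theorem \ref{thm:main} gives the three middle entries and the maximal depth.

Suppose $\nu > 2$.
Then $(A,B,2)$ is a model, and its depth is the largest possible.
All $r_i$ and $s_i$ reduce to zero, and hence so does $f$.
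By Theorem \ref{thm:main}, $Y_\kappa$ has no potential good reduction.

Suppose $\nu < -3$.
Choose $s \in \Ob$ such that $s$ and $s + 1$ are units.
If a model existed, the cubic $s\,h(A_\lambda) + h(B_\lambda)$ would be $\SL_3(\Kb)$-equivalent to an integral cubic, so its discriminant would be integral.
This cubic has the form $\sum p_i\lambda_i^3 + m\lambda_1\lambda_2\lambda_3$, with
\[
m = 12(s + 1), \qquad p := p_1p_2p_3 = -64(s + \kappa^{-2})(s + 1)(s + \kappa^2).
\]
Its discriminant is $\pm p\,(27p + m^3)^3$, which is not integral because $v(p) = 6 + 2\nu < 0$.
So there is no model, and $Y_\kappa$ has no potential good reduction.
\end{proof}

\end{document}
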